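\documentclass[amsmath,amssymb]{revtex4}
\renewcommand{\d}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Co}{C_{\rm osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\thesection}{\arabic{section}}

\begin{document}

\title{Sharp bounds on the violation of the Landauer inequality in the quantum regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A damped quantum oscillator is known to lose entropy with less release of heat than the Landauer inequality requires. Here we bound this saving of heat for every information carrier coupled through an observable $x$ to a harmonic bath, at any coupling and temperature. The saving in a complete erasure is at least that of a damped oscillator with the same variance of $x$ and the same quantum Fisher information $I$. It is at most $\lambda I/4$, where $\lambda$ is the reorganization energy of the bath. Both bounds are attained. Thus the Landauer inequality can be broken precisely when the initial state does not commute with $x$, and an oscillator can erase any number of bits while it absorbs heat.
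\end{abstract}
\maketitle

\section{Introduction}

Information is stored in physical states, so its processing is subject to thermodynamics. Landauer argued that a memory whose entropy is lowered by $|\Delta S|$ must give at least the heat $T|\Delta S|$ to its surroundings \cite{landauer}, and Bennett showed that the other steps of a computation can be made reversible \cite{bennett}. The inequality is now a theorem for a memory that starts uncorrelated with a thermal bath \cite{esposito,reeb}.

A memory in permanent contact with its bath does not start in this way. Allahverdyan and Nieuwenhuizen \cite{AN} found that a quantum Brownian oscillator at low temperature absorbs heat and loses entropy when its mass is slowly increased; see also \cite{horhammer}. They traced the effect to entanglement and expected it to be general.

Later work clarified its status. Ford and O'Connell \cite{ford} and Hilt {\it et al.} \cite{hilt} showed that the second law is safe once the cost of establishing the coupling is counted. The latter authors expressed this cost through the Hamiltonian of mean force, which also underlies second laws at strong coupling \cite{seifert,rivas}. Hilt and Lutz \cite{hiltlutz} found the violation in separable states, and coherence was proposed as its source in a master-equation model \cite{soltanmanesh}. For general systems, Perarnau-Llobet {\it et al.} \cite{perarnau} gave the optimal strong-coupling protocols. They evaluated the corrections to second order in the coupling and bounded them by the norm of the interaction, which is infinite for a harmonic bath. The Hamiltonian of mean force is known in the weak and ultrastrong limits \cite{cresser}, and for finite-level systems as an exact series \cite{roy}. These works do not give sharp limits on the size of the violation for a general carrier at finite coupling.

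Here we obtain such limits, with the definitions of heat and entropy used in \cite{AN}. The least heat released in erasing a state $\rho$ has the form $TS(\rho)-C(\rho)$. Our main result is
\begin{equation}
\Co(V,I)\le C(\rho)\le \tfrac14\lambda I .
\label{main}
\end{equation}
Here $V$ and $I$ are the variance and the quantum Fisher information of the coupling observable, $\lambda$ is the reorganization energy, and $\Co$ is the value of $C$ for the Brownian oscillator. Neither bound can be improved in terms of these data. The counterexample of \cite{AN} is therefore the weakest one: any carrier with the same $V$ and $I$ saves at least as much heat. The main step is an inequality for conditional entropy, which compares an arbitrary carrier with an oscillator although it need not possess canonical variables.

\section{Erasure of information and non-Gibbsian thermodynamics}

The carrier has a Hamiltonian $H$, which an external agent can vary, and a state $\rho=\sum_j\rho_j|j\rangle\langle j|$. Its energy is $U=\tr\rho H$ and its entropy is $S(\rho)=-\tr\rho\ln\rho$. The work done on it and the heat absorbed by it are
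\begin{equation}
W=\int\tr\rho\,\d H,\qquad Q=\int\tr H\,\d\rho=\Delta U-W .
\end{equation}
The Landauer inequality reads $Q\le T\Delta S$. We set $k_B=1$ and $\beta=1/T$, with $T>0$.

The total Hamiltonian is $H+H_B(x)$, where $x$ is any self-adjoint operator of the carrier and
\begin{equation}
H_B(x)=\frac12\sum_{k=1}^N\left[p_k^2+\omega_k^2(q_k-c_kx)^2\right].
\end{equation}
This covers the Caldeira--Leggett and spin-boson models \cite{weiss}. With $\lambda_k=\omega_k^2c_k^2/2$ we define
\begin{equation}
\lambda=\sum_k\lambda_k>0,\qquad K(\nu)=2\sum_k\frac{\lambda_k\nu^2}{\nu^2+\omega_k^2}\le2\lambda .
\end{equation}
Our estimates depend on the bath only through the distribution of the weights $\lambda_k$ over frequency, and not on $N$. They persist in any continuum limit with finite $\lambda$ in which the equilibrium quantities converge. The Drude bath, with damping $\gamma$ and cutoff $\Gamma$, has $K=\gamma\Gamma\nu/(\nu+\Gamma)$ and $\lambda=\gamma\Gamma/2$.

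The carrier may have infinitely many levels. We assume $\tr e^{-\beta H}<\infty$, and consider states with finite energy, entropy and $\av{x^2}$. Two characteristics of $\rho$ will be needed:
\begin{equation}
V=\av{x^2}-\av{x}^2,\qquad
I=2\sum_{jl}\frac{(\rho_j-\rho_l)^2}{\rho_j+\rho_l}|x_{jl}|^2 ,
\label{fisher}
\end{equation}
where terms with $\rho_j=\rho_l=0$ are omitted. The quantum Fisher information $I$ \cite{braunstein} obeys $0\le I\le4V$, and it vanishes exactly when $\rho$ commutes with $x$.

For a number $y$, let $\tau(y)=e^{-\beta H_B(y)}/Z_B$ be the displaced thermal state of the bath; $Z_B$ does not depend on $y$. For a joint state $\sigma$ of carrier and bath with marginal $\rho$, put
\begin{equation}
\Phi(\sigma)=\tr\sigma H_B(x)+T\ln Z_B-T[S(\sigma)-S(\rho)],\qquad
C(\rho)=\inf_{{\rm tr}_B\sigma=\rho}\Phi(\sigma).
\label{defC}
\end{equation}
The total free energy of $\sigma$, counted from that of the free bath, is $U-TS(\rho)+\Phi(\sigma)$. By the Gibbs variational principle its minimum is
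\[
F(H)=-T\ln\left[\tr e^{-\beta(H+H_B(x))}/Z_B\right],
\]
and it is reached only in the joint Gibbs state. Hence
\begin{equation}
C(\rho)\ge F(H)-\tr\rho H+TS(\rho)\quad\mbox{for every }H.
\label{dual}
\end{equation}
Equality holds when $\rho$ is the equilibrium state of $H$, that is, the marginal of the joint Gibbs state. That Gibbs state then minimizes $\Phi$, and $C$ is the mean-force correction of \cite{hilt}.

Consider a process that starts in joint equilibrium. It may consist of unitary evolution with arbitrary $H(t)$, and of relaxations to equilibrium at fixed $H$. In the unitary parts $S(\sigma)$ is constant and the total energy changes by the work. The relaxations cost no work and lower the total free energy. Thus $W\ge\Delta U-T\Delta S+\Phi(\sigma_f)-C(\rho_i)$, and so
\begin{equation}
Q\le T\Delta S+C(\rho_i)-C(\rho_f).
\label{clausius}
\end{equation}
This is a form of the known second law at strong coupling. In a quasi-static process, which passes through equilibrium states, $W=\Delta F$ and (\ref{clausius}) is an equality. As in \cite{AN,perarnau}, we take such processes to be available. The inequality itself does not need this assumption.

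If $\rho$ commutes with $x$, its eigenvectors with $\rho_j>0$ can be chosen so that $x|j\rangle=x_j|j\rangle$. In terms of the relative entropy $D$ one then has
\begin{equation}
\Phi(\sigma)=TD(\sigma\|\sigma_0),\qquad
\sigma_0=\sum_j\rho_j|j\rangle\langle j|\otimes\tau(x_j),
\label{commuting}
\end{equation}
so that $C(\rho)=0$. We shall see in Section \ref{heat} that $C>0$ for all other states.

For a carrier with finitely many levels, every $\rho$ of full rank is an equilibrium state (compare \cite{perarnau}). Indeed, the product of the ground state of $H$ with $\tau(0)$ gives $F(H)\le E_{\min}+\lambda\|x\|^2$. Therefore
\[
F(H)-\tr\rho H\le\lambda\|x\|^2-\rho_{\min}(E_{\max}-E_{\min}),
\]
and the left side has a maximum over traceless $H$. At the maximum the gradient of $F$, which is the equilibrium state, equals $\rho$.

A complete erasure is a sequence of processes with $S(\rho_f)\to0$. By (\ref{clausius}) and $C\ge0$, the heat that it releases obeys in the limit
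\begin{equation}
-Q\ge TS(\rho_i)-C(\rho_i).
\label{least}
\end{equation}
Quasi-static driving towards an eigenstate of $x$, with final Hamiltonians that commute with $x$, reaches this value. So $C$ is exactly the largest saving with respect to the Landauer bound, and it remains to find its size.

\section{The Brownian particle as a reference carrier}
\label{brown}

Take $H=p^2/2m+ax^2/2$. Write the factor of each normal mode in the partition function as $2\sinh(\beta\hbar\omega/2)=\beta\hbar\omega\prod_{n\ge1}(1+\omega^2/\nu_n^2)$, where $\nu_n=2\pi nT/\hbar$. This gives the standard expression \cite{weiss}
\begin{equation}
F(m,a)=T\ln\left(\beta\hbar\sqrt{a/m}\right)+T\sum_{n\ge1}\ln\left[1+\frac{a+K(\nu_n)}{m\nu_n^2}\right].
\label{Fosc}
\end{equation}
The equilibrium state is Gaussian, with zero means and $\av{xp+px}=0$. Its variances are $V=2\,\partial F/\partial a$ and $P=\av{p^2}=2\,\partial F/\partial(1/m)$. Its entropy is $g(w)$, where $w=\sqrt{VP}/\hbar$ and
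\begin{equation}
g(w)=(w+\tfrac12)\ln(w+\tfrac12)-(w-\tfrac12)\ln(w-\tfrac12)
=1+\frac12\int_{-1/2}^{1/2}\ln(w^2-z^2)\,\d z .
\label{g}
\end{equation}
The eigenvalues of this state are proportional to $e^{-\epsilon j}$ with $\tanh(\epsilon/2)=1/2w$, and $x$ connects only neighbouring levels. Then (\ref{fisher}) gives $I=4V\tanh^2(\epsilon/2)=\hbar^2/P$.

For $0<I\le4V$ we now define
\begin{equation}
\Co(V,I)=\sup_{m,a>0}\left[F(m,a)-\frac{\hbar^2}{2mI}-\frac{aV}{2}\right]+Tg\left(\sqrt{V/I}\right),
\label{Cosc}
\end{equation}
and we put $\Co(V,0)=0$.

For $0<I<4V$ the supremum is attained. To see this, set $P=\hbar^2/I$, $w=\sqrt{V/I}>1/2$, $\mu=1/m$ and $b=a+2\lambda$. We use $K\le2\lambda$ and $\hbar\sqrt{\mu b}/2\le(\mu P+bV)/4w$. The bracket in (\ref{Cosc}) is then at most
\[
\lambda V-\Big(1-\frac1{2w}\Big)\frac{\mu P+bV}{2}
+T\ln\left(1-e^{-\beta\hbar\sqrt{\mu b}}\right)+\frac T2\ln\frac ab .
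\]
This tends to $-\infty$ when $(\mu,a)$ leaves the compact subsets of the open quadrant. At the maximum, the stationarity conditions say that the equilibrium variances are $V$ and $P$. By the equality case of (\ref{dual}), {\it every pair $0<I<4V$ is realized by a Brownian particle in equilibrium, and for this particle $C=\Co(V,I)$.}

\section{An arbitrary carrier in contact with the bath}

We now prove (\ref{main}) for every state with finite entropy and finite $\av{x^2}$. For $I=0$ it follows from (\ref{commuting}), so let $I>0$.

We begin with the upper bound. The construction is the one by which $I/4$ is identified with the convex roof of the variance \cite{toth,yu,marvian}. Let $y=\sum_\alpha y_\alpha\Pi_\alpha$ be a Hermitian operator of finite rank on the carrier, with $\sum_\alpha\Pi_\alpha=1$. Take the separable trial state
\begin{equation}
\sigma=\sum_\alpha\sqrt\rho\,\Pi_\alpha\sqrt\rho\otimes\tau(y_\alpha),
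\label{trial}
\end{equation}
whose marginal is $\rho$. Conditional entropy is concave \cite{lieb}, so $S(\sigma)-S(\rho)\ge S(\tau(0))$. The mean of $H_B(x)$ over $\tau(y_\alpha)$ exceeds the thermal energy by $\lambda(x-y_\alpha)^2$. Hence
\[
\Phi(\sigma)\le\lambda\sum_\alpha\|(x-y_\alpha)\sqrt\rho\,\Pi_\alpha\|_2^2
=\lambda\sum_{jl}\left|x_{jl}\sqrt{\rho_l}-\sqrt{\rho_j}\,y_{jl}\right|^2 ,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Choose $y_{jl}=2\sqrt{\rho_j\rho_l}\,x_{jl}/(\rho_j+\rho_l)$ for $j,l\le n$, and zero otherwise. The terms with $j,l\le n$ become $\rho_l|x_{jl}|^2(\rho_j-\rho_l)^2/(\rho_j+\rho_l)^2$, and their sum tends to $I/4$ as $n\to\infty$. The other terms form the tail of the convergent series for $\av{x^2}$. This proves $C\le\lambda I/4$.

The lower bound rests on the following statement.

{\it Let $\sigma$ be a joint state with $\Phi(\sigma)<\infty$, and let $A$ be a bounded observable of the carrier with $\av{[x,A]}=i\hbar$. There is a centred Gaussian state $\sigma^G$ of a particle and the bath, in which $(x,p,q_k,p_k)$ have the covariances that $(x,A,q_k,p_k)$ have in $\sigma$. If $\rho^G$ is its marginal on the particle, then}
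\begin{equation}
S(\sigma)-S(\rho)\le S(\sigma^G)-S(\rho^G).
\label{lemma}
\end{equation}

When $x$ and $A$ are themselves canonical operators, the corresponding inequality is the Gaussian extremality of conditional entropy \cite{eisert,wolf}. Here only the mean value of their commutator is prescribed, so the carrier can be a spin. We follow the entropy along a heat flow, as in the proofs of entropy power inequalities \cite{konig,depalma}.

Since $\Phi(\sigma)$ and $\av{x^2}$ are finite, the bath has finite second moments. Let $R_1,\dots,R_{2N+2}$ be the operators $x$, $A/\hbar$, $q_k\sqrt{\omega_k/\hbar}$, $p_k/\sqrt{\hbar\omega_k}$, with their means subtracted. Their Gram matrix is
\[
M_{jl}=\av{R_jR_l}=\tr\big[(R_j\sqrt\sigma)^\dagger R_l\sqrt\sigma\big],\qquad
M=\Sigma+\tfrac i2J\ge0 .
\]
Here $\Sigma$ is real and symmetric. The matrix $J$ is the standard symplectic matrix of $N+1$ modes, because carrier operators commute with bath operators and $\av{[x,A]}=i\hbar$. The condition $M\ge0$ is the uncertainty relation, so $\Sigma>0$ and $\Sigma$ is the covariance matrix of a Gaussian state $\sigma^G$.

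For $0\le\theta\le1$ put
\[
G_\theta=\theta M+(1-\theta)M^T=\Sigma+i(\theta-\tfrac12)J .
\]
If $w_j$ are the symplectic eigenvalues of $\Sigma$, then $\det G_\theta=\prod_j[w_j^2-(\theta-\frac12)^2]$. The Gaussian entropy ${\cal S}(\Sigma)=\sum_jg(w_j)$ \cite{holevo} is therefore, by (\ref{g}),
\begin{equation}
{\cal S}(\Sigma)=N+1+\frac12\int_0^1\ln\det G_\theta\,\d\theta .
\label{logdet}
\end{equation}
The same formula holds for any number of modes.

Next we bound a relative entropy by first and second moments. For two states $\sigma_1,\sigma_2$, and operators $Y=Y_\theta$ that are complex linear combinations of the $R_j$,
\begin{equation}
D(\sigma_1\|\sigma_2)\ge\int_0^1(1-\theta)\Big[2{\rm Re}\big(\av{Y}_1-\av{Y}_2\big)
-\theta\av{Y^\dagger Y}_1-(1-\theta)\av{YY^\dagger}_2\Big]\d\theta ,
\label{moment}
\end{equation}
provided the second moments are finite. Bounds of this type appear in \cite{nishiyama,salazar}. To check it, let $e_j,|e_j\rangle$ and $f_l,|f_l\rangle$ be the eigenvalues and eigenvectors of $\sigma_1$ and $\sigma_2$. Put $o_{jl}=\langle e_j|f_l\rangle$ and $h_{jl}=\theta e_j+(1-\theta)f_l$. Taylor's formula for $z\ln z$ gives
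\[
D=\sum_{jl}|o_{jl}|^2\Big(e_j\ln\frac{e_j}{f_l}-e_j+f_l\Big)
=\int_0^1(1-\theta)\sum_{jl}\frac{|o_{jl}|^2(e_j-f_l)^2}{h_{jl}}\,\d\theta .
\]
Each term of the last sum is at least $2{\rm Re}[(e_j-f_l)o_{jl}Y_{lj}]-h_{jl}|Y_{lj}|^2$, where $Y_{lj}=\langle f_l|Y|e_j\rangle$. These expressions are absolutely summable by the Schwarz inequality, and their sum is the bracket in (\ref{moment}).

Now add noise to the bath. Let $\Pi$ project on the $2N$ bath components, and let $\sigma^\xi$ be the state displaced by a vector $\xi=\Pi\xi$. Let $\sigma_t$ be the average of $\sigma^\xi$ over centred Gaussian $\xi$ with covariance $t\Pi$. This state has the marginal $\rho$, the Gram matrix $M+t\Pi$, and finite entropy. The noise adds up in $t$, and displacements preserve entropy, so
\begin{equation}
S(\sigma_{t+\delta})-S(\sigma_t)={\mathbb E}\,D(\sigma_t^\xi\|\sigma_{t+\delta}),
\label{increment}
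\end{equation}
where ${\mathbb E}$ averages over $\xi$ with covariance $\delta\Pi$.

Fix $0<\kappa<1/2$. For $\theta\in[\kappa,1-\kappa]$ write $G=G_\theta+t\Pi$, and note that $G\ge2\kappa\Sigma$. In (\ref{moment}) take $Y=\sum_jv_jR_j$ with $v=G^{-1}\xi$ for these $\theta$, and $Y=0$ for the others. With $u=\xi^TG^{-1}\xi$ one finds
\[
\av{Y}_1-\av{Y}_2=u,\qquad
\theta\av{Y^\dagger Y}_1+(1-\theta)\av{YY^\dagger}_2=u+\theta u^2+(1-\theta)\delta\,v^\dagger\Pi v .
\]
We have ${\mathbb E}\,u=\delta\,\tr\Pi G^{-1}$. The averages of $u^2$ and $\delta\,v^\dagger\Pi v$ are $O(\delta^2)$, uniformly in $t$ and $\theta$. Moreover $\tr\Pi G^{-1}=\partial_t\ln\det G$ is unchanged by $\theta\to1-\theta$, which transposes $G$. The weight $1-\theta$ can thus be replaced by $1/2$, and (\ref{increment}) gives
\[
S(\sigma_{t+\delta})-S(\sigma_t)\ge\frac\delta2\int_\kappa^{1-\kappa}\partial_t\ln\det(G_\theta+t\Pi)\,\d\theta-O(\delta^2).
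\]
We sum these increments from $0$ to $t$, let $\delta\to0$, and then let $\kappa\to0$ by monotone convergence. In view of (\ref{logdet}),
\begin{equation}
S(\sigma_t)-S(\sigma)\ge{\cal S}(\Sigma+t\Pi)-{\cal S}(\Sigma).
\label{flow}
\end{equation}

Denote the carrier and bath blocks by the labels $S$ and $B$. Entropy is subadditive, and at given covariance it is largest for the Gaussian state \cite{holevo}. Thus $S(\sigma_t)\le S(\rho)+{\cal S}(\Sigma_B+t)$, and (\ref{flow}) becomes
\[
S(\sigma)-S(\rho)\le{\cal S}(\Sigma)-\big[{\cal S}(\Sigma+t\Pi)-{\cal S}(\Sigma_B+t)\big].
\]
By (\ref{logdet}) and the Schur formula for determinants, the last bracket equals
\[
1+\frac12\int_0^1\ln\det\left[G_{\theta,S}-\Sigma_{SB}(G_{\theta,B}+t)^{-1}\Sigma_{BS}\right]\d\theta .
\]
As $t\to\infty$ this increases to ${\cal S}(\Sigma_S)=S(\rho^G)$. This proves (\ref{lemma}).

It remains to choose $A$. Let $I_n$ be the sum in (\ref{fisher}) restricted to $j,l\le n$, with $n$ so large that $I_n>0$. Take
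\[
A_{jl}=\frac{2i\hbar}{I_n}\,\frac{\rho_l-\rho_j}{\rho_j+\rho_l}\,x_{jl}\quad(j,l\le n),
\]
and let all other elements vanish. This is a truncated and normalized symmetric logarithmic derivative. Direct summation gives
\[
\av{A}=0,\qquad\av{xA+Ax}=0,\qquad\av{[x,A]}=i\hbar,\qquad\av{A^2}=\hbar^2/I_n .
\]

Let $\sigma$ be any joint state with marginal $\rho$ and finite $\Phi$. Since $H_B(x)$ is a sum of squares, its mean in $\sigma$ is at least its mean in the centred state $\sigma^G$. Together with (\ref{lemma}) this gives $\Phi(\sigma)\ge\Phi(\sigma^G)$. But $\sigma^G$ is a state of a Brownian particle and the bath, so (\ref{dual}) applies to it. For all $m,a>0$,
\[
\Phi(\sigma)\ge F(m,a)-\frac{\hbar^2}{2mI_n}-\frac{aV}2+Tg\left(\sqrt{V/I_n}\right).
\]
We let $n\to\infty$, take the supremum over $m,a$, and take the infimum over $\sigma$. The result is $C(\rho)\ge\Co(V,I)$, which completes the proof of (\ref{main}).

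\section{Heat absorption with complete erasure}
\label{heat}

Any choice of $m$ and $a$ in (\ref{Cosc}) gives an explicit lower bound. Two choices are useful.

The first is the undamped oscillator whose Gibbs state has the given $V$ and $I$. With $\tanh(\epsilon/2)=\sqrt{I/4V}=1/2w$, it has $a=w\epsilon T/V$ and $m=w\hbar^2/\epsilon TV$. For these values the right side of (\ref{Cosc}) would vanish if $K$ were zero. What is left is
\begin{equation}
\Co(V,I)\ge T\sum_{n\ge1}\ln\left[1+\frac{2\beta V\epsilon\tanh(\epsilon/2)\,K(\nu_n)}{4\pi^2n^2+\epsilon^2}\right]>0 .
\label{explicit}
\end{equation}
The right side tends to $\lambda V$ as $\epsilon\to\infty$, because $K(\nu_n)\to2\lambda$ and $\sum_{n\ge1}\epsilon/(4\pi^2n^2+\epsilon^2)\to1/4$. For $I=4V$, the same $m$ and $a$ with finite $\epsilon$ give at least this sum minus $Tg(\frac12\coth\frac\epsilon2)$. Letting $\epsilon\to\infty$ shows that the two bounds in (\ref{main}) then coincide.

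Combining (\ref{explicit}) with (\ref{clausius})--(\ref{least}), we obtain a criterion that holds at every temperature and every nonzero coupling. {\it A finite-level carrier in equilibrium can be erased in violation of the Landauer inequality if and only if its state does not commute with $x$.} An equivalent condition is $[H,x]\neq0$. Indeed, if $\rho$ commutes with $x$, the joint Gibbs state must be the minimizer $\sigma_0$ in (\ref{commuting}), and then $H=-T\ln\rho+{\rm const}$; the converse is immediate. In particular, a maximally mixed memory never violates the inequality, however strong the coupling.

The second choice is adapted to large $\lambda I$. Let $\lambda_\Omega$ be the sum of the $\lambda_k$ with $\omega_k\le\Omega$, so that $K(\nu)\ge2\lambda_\Omega\nu^2/(\nu^2+\Omega^2)$. Take $a=T/V$ and $m=2\hbar^2/\lambda_\Omega I^2$, and put $\omega_*=\lambda_\Omega I/\hbar$. Each factor in (\ref{Fosc}) then obeys
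\[
1+\frac{a+K(\nu_n)}{m\nu_n^2}\ge1+\frac{\omega_*^2}{\nu_n^2+\Omega^2}
\ge\frac{1+\omega_*^2/\nu_n^2}{1+\Omega^2/\nu_n^2}.
\]
The product formula for $\sinh z$, together with $\sinh z\le ze^z$, gives
\[
F(m,a)\ge\frac{\lambda_\Omega I}2+T\ln\left(1-e^{-\beta\lambda_\Omega I}\right)
-\frac T2\ln(2\beta\lambda_\Omega V)-\frac{\hbar\Omega}2 .
\]
The terms subtracted in (\ref{Cosc}) are $\lambda_\Omega I/4$ and $T/2$. Also $g(w)\ge\ln2w$, since by (\ref{g}) the difference increases with $w$ and vanishes at $w=1/2$. The variance now cancels. For $\beta\lambda_\Omega I\ge1$ the remaining constant is at least $T[\ln(1-e^{-1})-\frac12\ln(e/2)]>-T$, and we arrive at
\begin{equation}
\frac{\lambda_\Omega I}4-\frac{\hbar\Omega}2-\frac T2\ln(\beta\lambda_\Omega I)-T
\;\le\;C(\rho)\;\le\;\frac{\lambda I}4 .
\label{strong}
\end{equation}
Thus $C/(\lambda I/4)\to1$ as $\lambda I\to\infty$, at fixed temperature and fixed shape of the bath spectrum. The convergence is uniform over all carriers and states.

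Let us apply this to the Brownian particle. Prescribe any entropy $S_0=g(w)>0$. By Section \ref{brown}, there are equilibrium states with this entropy and arbitrarily large $I$, since one may take $V=w^2I$. There are also equilibrium states with arbitrarily small entropy and arbitrarily small Fisher information $I_f$. Join two such states by a quasi-static change of $m$ and $a$. Then (\ref{clausius}) and (\ref{strong}) give
\begin{equation}
Q\ge\frac{\lambda_\Omega I}4-\frac{\hbar\Omega}2-\frac T2\ln(\beta\lambda_\Omega I)-T-TS_0-\frac{\lambda I_f}4 .
\end{equation}
Hence {\it at any temperature and any nonzero damping, any number of bits can be erased to any accuracy while an arbitrarily large heat is absorbed.} The price is a wide range of $m$ and $a$. In the other direction, no process from a given equilibrium can exceed the Landauer bound by more than $\lambda\hbar^2/4\av{p^2}$. This includes the mass variation of \cite{AN}.

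For the spin-boson model, Ref.~\cite{AN} pointed to pulses that leave the entropy unchanged. We can now treat an actual erasure. Let $s_x,s_z$ be Pauli matrices, $x=s_z$, and $\rho=(1+rs_x)/2$ with $0<r<1$. Then $V=1$ and $I=4r^2$. By (\ref{explicit}) the optimal erasure beats the Landauer bound at every coupling. By (\ref{strong}) it absorbs the heat $\lambda r^2[1+o(1)]$ at strong coupling.

Finally we show that the upper bound in (\ref{main}) is attained for every pair $V,I$. Take two spins, with
\[
x=x_1s_z^{(1)}+x_2s_z^{(2)},\qquad\rho=\tfrac14\big(1+rs_x^{(2)}\big).
\]
Then $V=x_1^2+x_2^2$ and $I=4x_2^2r^2$. Dephasing a joint state in the basis of $s_z^{(1)}$ preserves $\rho$ and $\av{H_B(x)}$, and it does not lower $S(\sigma)$. So it does not raise $\Phi$. After the dephasing, $\Phi$ is the average of its values for two single-spin problems, with the coupling operators $\pm x_1+x_2s_z$. Applying (\ref{main}) to each of them, we get
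\[
\Co(x_2^2,4x_2^2r^2)\le C(\rho)\le\lambda x_2^2r^2 .
\]
At $r=1$ both sides equal $\lambda x_2^2=\lambda I/4$, and $x_1,x_2$ can be chosen to give any $0<I\le4V$. The states with $r<1$ are equilibrium states, and by (\ref{explicit}) they approach this value as $r\to1$. In that limit exactly one bit is erased, and the absorbed heat is
\begin{equation}
Q=\lambda x_2^2-T\ln2
\end{equation}
for every bath spectrum. At $r=1$ the separable state (\ref{trial}) is optimal. The largest saving compatible with a given $I$ thus needs no entanglement with the bath.

\section{Conclusion}

For a carrier that stays coupled to a harmonic bath, the Landauer cost $TS(\rho)$ is lowered by a state function $C(\rho)$. We have found the best possible bounds on $C$ in terms of the variance and the Fisher information of the coupling observable. The Brownian oscillator realizes the lower one, and a pair of spins realizes the upper one. The saving vanishes exactly for states without coherence in that observable, and it tends to $\lambda I/4$ when $\lambda I$ is large.

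The second law is not affected. By (\ref{clausius}), the heat saved in the erasure must be paid when the state is written again, in agreement with \cite{ford,hilt}. The bounds also have a meaning that does not depend on a convention for heat. For a finite-level carrier in a state $\rho$ of full rank, (\ref{dual}) shows that the least free energy dissipated on sudden contact with the thermal bath is $\lambda\av{x^2}-C(\rho)$. This is the quantity expanded to second order in \cite{perarnau}, and (\ref{main}) bounds it from both sides at all couplings.

We have not determined where a general carrier lies between the two bounds; this depends on more than $V$ and $I$. Anharmonic baths and several non-commuting coupling observables also remain to be treated.

\end{document}
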